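\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmpoly}{Theorem \ref{t:poly}}
\newtheorem*{thmdeg}{Theorem \ref{t:degree}}
\newtheorem*{thmslice}{Theorem \ref{t:slice}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CR}{\mathrm{CR}}
\newcommand{\PCR}{\mathrm{PCR}}
\newcommand{\MLR}{\mathrm{MLR}}
\newcommand{\High}{\mathrm{High}(\CR,\MLR)}
\newcommand{\PT}{\mathrm{P}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\str}{2^{<\omega}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Recovering an oracle from its random sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

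\begin{abstract}
We prove three theorems on how much of an oracle is determined by the sequences that are random relative to it. First, a language is low for polynomial time randomness if and only if it is in $\PT$. Second, two oracles have the same computably random sequences if and only if they are Turing equivalent. Third, for all $B$ outside an explicit null class, the $B$-computable reals are characterized by differentiability of the slices of one computable Lipschitz function of two variables. In particular, CR-reducibility and Turing reducibility agree on the c.e.\ sets.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}

An oracle can only help a gambler, so relativizing a randomness notion can only shrink the class of random sequences. The oracle is called \emph{low} for the notion if the class stays the same. Martin-L\"of randomness and Schnorr randomness both have noncomputable low oracles (see \cite{Nies09,DH}). Computable randomness behaves differently. Let $\CR^A$ be the class of sequences that are computably random relative to $A$.

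\begin{theorem}[Nies, \cite{Nies05}]\label{t:nies}
$\CR^A=\CR$ if and only if $A$ is computable.
\end{theorem}

Nies shows that such an $A$ is $K$-trivial, hence $\Delta^0_2$, and combines this with the fact that $A$ has hyperimmune-free degree \cite{BN}. The latter fact is proved with a gambler who uses a fast-growing $A$-computable function as a time bound. The argument therefore says nothing about gamblers whose time is limited in advance. This leaves the problem of whether every language that is low for \emph{polynomial time} randomness is in $\PT$. To the best of our knowledge the question is due to Nies and has remained open; see \cite{NS} for the setting. Our first result answers it, with no complexity-theoretic assumption.

\begin{thmpoly}
A language $A$ is low for polynomial time randomness if and only if $A\in\PT$.
\end{thmpoly}

The proof also shows that Theorem \ref{t:nies} remains true for uniform relativization in the sense of Miyabe and Rute \cite{MR}. For Schnorr randomness, by contrast, uniform relativization produces new low oracles \cite{FS}.

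A second problem concerns pairs of oracles. Theorem \ref{t:nies} relativizes, but then it compares $\CR^A$ with $\CR^B$ only when $B\le_T A$. Write $A\le_{\CR}B$ if $\CR^B\subseteq\CR^A$. Nies asked whether this relation implies Turing reducibility, and the answer is negative.

\begin{theorem}[Liu, \cite{Liu}]\label{t:liu}
There are $A,B$ with $A\le_{\CR}B$ and $A\not\le_T B$.
\end{theorem}

This does not decide whether the two reducibilities have the same degrees. We show that they do, also for partial computable randomness ($\PCR$).

\begin{thmdeg}
For $A,B\in2^\omega$ the following are equivalent:
\begin{enumerate}
\item $A\equiv_T B$,
\item $\CR^A=\CR^B$,
\item $\PCR^A=\PCR^B$.
\end{enumerate}
\end{thmdeg}

Our last result limits where examples as in Theorem \ref{t:liu} can occur. Recall that $B\in\High$ if every member of $\CR^B$ is Martin-L\"of random \cite{FSY,GMN}, and that $B$ is \emph{low for $\Omega$} if Chaitin's $\Omega$ is Martin-L\"of random relative to $B$.

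\begin{thmslice}
There is a computable Lipschitz function $f:[0,1]^2\to\R$ with the following property. Suppose that $B\notin\High$ or that $B$ is low for $\Omega$. Then for all $A\in2^\omega$ the following are equivalent:
\begin{enumerate}
\item $A\le_T B$,
\item $A\le_{\CR}B$,
\item every $X\in\CR^B$ is computably random uniformly relative to $A$,
\item the partial derivative $D_1f(0.X,0.A)$ exists for every $X\in\CR^B$.
\end{enumerate}
\end{thmslice}

Uniform relativization also appears in the proof of the effective Rademacher theorem by Galicki and Turetsky \cite{GT}. They freeze all coordinates of a point but one, and treat the frozen coordinates as the oracle of a single betting procedure that is total on every oracle. They obtain this procedure by noticing that a polynomial time argument is uniform. The statement of Theorem \ref{t:slice} borrows this view of slices. We design one procedure, total on every oracle, so that the frozen coordinate can be read off from any martingale that keeps up with the corresponding slice. Such a procedure never waits for its oracle, and so it can be given a polynomial clock. The function in Theorem \ref{t:slice} is a sum of tents with rapidly shrinking bases, as in Section 3 of \cite{GT}. Other borrowed tools are credited where they appear.

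Lowness for Kolmogorov--Loveland randomness is the subject of a recent preprint of Kjos-Hanssen \cite{KH}. Our results imply that only computable sets are low for partial computable randomness, but we claim no priority for that special case.

\subsection{Structure of the paper}

The remainder of this section fixes notation and proves a lemma used in all three theorems. Section \ref{s:poly} treats polynomial time randomness. Section \ref{s:degree} recovers the Turing degree of $A$ from $\CR^A$, and Section \ref{s:slice} constructs the function $f$. We end with some questions that we could not answer.

\subsection{Preliminaries}

\subsubsection{Measure}
For $\sigma\in\str$, let $[\sigma]$ be the set of infinite extensions of $\sigma$, and let $I_\sigma\subseteq[0,1]$ be the corresponding closed dyadic interval. We write $\lambda$ for the uniform measure and $\lambda(\,\cdot\mid\sigma)$ for the relative measure in $[\sigma]$. The real with binary expansion $X$ is $0.X$.

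\subsubsection{Algorithmic randomness}
A \emph{martingale} is a function $N:\str\to[0,\infty)$ with $2N(\sigma)=N(\sigma0)+N(\sigma1)$. It \emph{succeeds} on $X$ if $\sup_nN(X\uh n)=\infty$. Ville's inequality states that for $q>0$,
\[
\lambda\bigl(\{X:\exists n\ge|\sigma|\ N(X\uh n)\ge q\}\mid\sigma\bigr)\le N(\sigma)/q .
\]

We have $X\in\CR^B$ if no $B$-computable martingale succeeds on $X$. It makes no difference whether the martingales are real-valued, or rational-valued and computed exactly. A \emph{partial} martingale is a rational-valued one whose domain is closed under prefixes and siblings. To succeed on $X$, it must be defined on all prefixes of $X$. Partial $B$-computable martingales define the class $\PCR^B\subseteq\CR^B$. See Chapter 7 of \cite{Nies09}.

\begin{definition}
A sequence is \emph{polynomial time random} if no rational-valued martingale $N$, with $N(\sigma)$ computable in time polynomial in $|\sigma|$, succeeds on it. This is relativized to a language $A\subseteq\str$ by using polynomial time oracle machines. We call $A$ \emph{low for polynomial time randomness} if every polynomial time random sequence is polynomial time random relative to $A$.
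\end{definition}

When running time is not at issue, we identify languages with elements of $2^\omega$.

\subsubsection{Uniform relativization and slices}
Following \cite{MR}, a \emph{uniform martingale} is a total computable $m:2^\omega\times\str\to\R$ such that every slice $m(A,\cdot)$ is a martingale. A sequence is \emph{computably random uniformly relative to $A$} if no such $m(A,\cdot)$ succeeds on it. We will need one implication of a known theorem, in relativized form.

\begin{theorem}[Theorem 4.2 in \cite{FKNS}]\label{t:fkns}
If $X\in\CR^B$, then every $B$-computable Lipschitz function $[0,1]\to\R$ is differentiable at $0.X$.
\end{theorem}

\subsubsection{Trees of bounded capital}
For a rational-valued martingale $N$ and a string $\rho$ with $N(\rho)<1$, let
\[
T(N,\rho)=\{\tau\succeq\rho: N(\nu)<1\text{ whenever }\rho\preceq\nu\preceq\tau\}.
\]
Let $T$ be such a tree and $[T]$ its set of paths. Every node of $T$ has a child in $T$. Hence, if $N$ is $B$-computable, then $B$ can decide whether $[T]$ meets a given clopen set. By Ville's inequality,
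\begin{equation}\label{e:fat}
\lambda([T]\mid\sigma)\ge1-N(\sigma)>0\qquad\text{for all }\sigma\in T.
\end{equation}

The next lemma is a version of the finite extension argument in \cite{Nies05,BM}. Partial martingales are handled in the usual way.

\begin{lemma}\label{l:tree}
Consider either of the following settings:
\begin{enumerate}
\item[(a)] $\mathcal R=\PCR^B$, and $\mathcal M$ consists of the total $B$-computable rational-valued martingales;
\item[(b)] $\mathcal R$ is the class of polynomial time random sequences, and $\mathcal M$ consists of the polynomial time rational-valued martingales.
\end{enumerate}
Let $O_0,O_1,\dots$ be open sets with $\mathcal R\cap\bigcap_jO_j=\emptyset$. Then there are $N\in\mathcal M$, $\rho$ and $j$ such that $N(\rho)<1$ and $[T(N,\rho)]\cap O_j=\emptyset$.
\end{lemma}

\begin{proof}
Suppose not. Let $L_0,L_1,\dots$ list the martingales, partial in case (a), that define $\mathcal R$. We build $N_j\in\mathcal M$ and $\rho_j$ so that the trees $T_j=T(N_j,\rho_j)$ decrease. Start with $N_0=0$ and the empty string.

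Since $[T_j]$ meets $O_j$, there is $\tau\in T_j$, longer than $\rho_j$, with $[\tau]\subseteq O_j$. If $L_j$ is undefined at some extension of $\tau$ in $T_j$, let $\rho_{j+1}$ be that extension and let $N_{j+1}=N_j$.

Otherwise some $L\in\mathcal M$ agrees with $L_j$ on $T(N_j,\tau)$. In case (b) take $L=L_j$. In case (a) let $L$ bet as $L_j$ does at the nodes of $T(N_j,\tau)$ and at the prefixes of $\tau$, and not bet elsewhere. Let $\rho_{j+1}=\tau$ and $N_{j+1}=N_j+\epsilon L$, where $\epsilon>0$ is a rational so small that $N_{j+1}(\tau)<1$.

The sequence $X=\bigcup_j\rho_j$ lies in every $O_j$ and every $[T_j]$. Each $L_j$ is undefined somewhere along $X$ or is bounded along $X$. So $X\in\mathcal R$, a contradiction.
\end{proof}

\section{Polynomial time form of Nies's Theorem}\label{s:poly}

\begin{theorem}\label{t:poly}
A language $A$ is low for polynomial time randomness if and only if $A\in\PT$.
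\end{theorem}

An oracle in $\PT$ can be eliminated from a polynomial time computation, so only the forward implication needs proof.

\subsection{Overview of the proof}

There are three steps.

(1) We define one uniform martingale $m$ that runs in polynomial time. It decodes questions $x$ from the sequence, and bets that a later bit of the sequence equals $A(x)$. A slow decoder delays the bet but does not slow down $m$.

(2) Given a polynomial time martingale $N$, we show that any question can be coded into the sequence while the capital of $N$ stays below $1$.

(3) When the bet on $x$ is due, one of the two possible bits does not increase $N$. This bit can be found in time polynomial in $|x|$. If $A\notin\PT$, then it equals $A(x)$ for some $x$. We code that $x$ and repeat.

\subsection{The uniform martingale}

A \emph{questioner} is a deterministic multitape Turing machine with a read-only input tape holding a sequence $X$, a question tape, and a special state. Suppose that step number $t\ge1$ ends in the special state, with the string $x$ on the question tape. We then say that the machine \emph{asks $x$ at time $t$}. The number $t$ is written for it on a designated tape, and the computation continues. A questioner has no oracle and receives no answers.

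The input head starts at $X(0)$. So whether a question is asked at time $t$, and which one, depends only on $X\uh t$.

Let $D_0,D_1,\dots$ be a standard enumeration of the questioners. The martingale $M_e(A,\cdot)$ starts with capital $1$. Whenever $D_e$ asks some $x$ at a time $t\ge e$, it stakes all its capital on $X(t)=A(x)$. It makes no other bets. Thus $M_e(A,\sigma)=1$ for $e\ge|\sigma|$, and we put
\[
m(A,\sigma)=\sum_{e}2^{-e-1}M_e(A,\sigma)=2^{-|\sigma|}+\sum_{e<|\sigma|}2^{-e-1}M_e(A,\sigma).
\]
To compute this value, it is enough to simulate $|\sigma|$ machines for at most $|\sigma|$ steps each, and to pass their questions to the oracle. Hence $m$ is a uniform martingale whose running time is bounded by one polynomial for all oracles.

\subsection{Coding a question}

Fix a polynomial time martingale $N$ and a string $\rho$ with $N(\rho)<1$. We use the martingale form of Ku\v cera--G\'acs coding, due to Merkle and Mihailovi\'c \cite{MM}.

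Choose an integer $c\ge2$ with $N(\rho)<1-1/c$. Let $q_i=1-1/(c+i)$, and let $k_i$ be least with $2^{k_i}\ge2(c+i+1)^2$. Call a string $v$ of length $k_i$ \emph{admissible for $(\sigma,i)$} if $N(\sigma v')<q_{i+1}$ for all $v'\preceq v$.

\begin{lemma}\label{l:space}
If $N(\sigma)<q_i$, then at least two strings are admissible for $(\sigma,i)$.
\end{lemma}

\begin{proof}
By Ville's inequality, the proportion of admissible strings is at least
\[
1-q_i/q_{i+1}\ge q_{i+1}-q_i>(c+i+1)^{-2}.\qedhere
\]
\end{proof}

Since $2^{k_i}<4(c+i+1)^2$, the admissible strings can be listed in time polynomial in $|\sigma|+i$.

We now describe a questioner $D$. It keeps a pointer $p$, initially $|\rho|$, and a counter $i$, initially $0$. To \emph{decode a symbol}, it reads $X$ up to length $p+k_i$ and lists, in lexicographic order, the strings admissible for $(X\uh p,i)$. If the last $k_i$ bits read form the first string of the list, the symbol is $0$. If they form the second, the symbol is $1$. In any other case $D$ halts. Having decoded a symbol, it increases $p$ by $k_i$ and $i$ by $1$.

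The machine works in \emph{rounds}. In a round it decodes symbols until they spell a word $1^{|x|}0x$, and then asks $x$ without reading any further. On being told the time $t$ of this question, it sets $p=t+1$ and starts the next round.

\subsection{Winning every bet}

\begin{lemma}\label{l:win}
If $A\notin\PT$, then $m(A,\cdot)$ is unbounded on $T(N,\rho)$.
\end{lemma}

\begin{proof}
Call $\sigma\in T(N,\rho)$ \emph{$r$-good} if there is $i$ such that $N(\sigma)<q_i$ and the following holds on every input extending $\sigma$. The machine $D$ completes $r$ rounds and starts the next with pointer $|\sigma|$ and counter $i$, and $\sigma(t)=A(x)$ whenever $x$ is asked at time $t$ in those $r$ rounds. The string $\rho$ is $0$-good. We show that every $r$-good string has an $(r+1)$-good extension.

Fix an $r$-good $\sigma$ and its counter $i$. For $x\in\str$, let $\sigma_x$ be the extension of $\sigma$ that codes $1^{|x|}0x$ by successive choices of the first or second admissible string. It exists by Lemma \ref{l:space}, lies in $T(N,\rho)$, and satisfies $N(\sigma_x)<q_{i+2|x|+1}$.

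On all inputs extending $\sigma_x$, the next question of $D$ is $x$, and it is asked at the same time $t(x)$. As $D$ has read all of $\sigma_x$ by then, $t(x)\ge|\sigma_x|$. Extend $\sigma_x$ to a string $\tau_x$ of length $t(x)+1$ by repeatedly appending the least bit that does not increase $N$. Let $b(x)$ be the last bit of $\tau_x$.

Since $\sigma$ and $i$ are fixed, both $\sigma_x$ and the run of $D$ up to its question $x$ are computed in time polynomial in $|x|$. In particular $t(x)$ is polynomially bounded. Computing $\tau_x$ takes $O(t(x))$ further evaluations of $N$ on strings of length at most $t(x)+1$. So $b$ is computable in polynomial time.

If $A(x)=1-b(x)$ held for all $x$, then $A$ would be in $\PT$. Hence $A(x)=b(x)$ for some $x$, and for this $x$ the string $\tau_x$ is $(r+1)$-good.

Finally, let $D=D_e$. Along an $r$-good string, $M_e(A,\cdot)$ makes at least $r-e$ bets and wins all its bets. So $m(A,\cdot)$ is at least $2^{r-2e-1}$ there.
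\end{proof}

\begin{proof}[Proof of Theorem \ref{t:poly}]
Suppose that $A$ is low, and let
\[
O_j=\{X:\exists n\ m(A,X\uh n)>j\}.
\]
Then $\bigcap_jO_j$ contains no polynomial time random sequence. By Lemma \ref{l:tree}(b), some $[T(N,\rho)]$, with $N$ computable in polynomial time, misses some $O_j$. Every node of this tree lies on a path, so $m(A,\cdot)\le j$ on the tree. By Lemma \ref{l:win}, $A\in\PT$.
\end{proof}

\begin{corollary}
If $A$ is not computable, then $m(A,\cdot)$ succeeds on a partial computably random sequence. In particular, every computably random sequence is computably random uniformly relative to $A$ if and only if $A$ is computable.
\end{corollary}

\begin{proof}
If $N$ is merely computable, then $D$ is still a questioner, and the function $b$ in Lemma \ref{l:win} is computable. So that lemma holds for computable $N$ and noncomputable $A$. Now apply Lemma \ref{l:tree}(a) with $B=\emptyset$.
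\end{proof}

\section{Characterizing Turing equivalence in terms of computable randomness}\label{s:degree}

The questioner above simulates $N$. This is impossible when $N$ uses an oracle $B$ that is unknown to the gambler. In this section the questions are passed from $B$ to $A$ by a covering argument, and the answers are passed back in the same way.

For a set $S$ of pairs $(r,\eta)$, where $r\ge1$ and $\eta\in\str$, let $\wt(S)=\sum_{(r,\eta)\in S}2^{-r}$. The device of representing weights by independent sets is taken from \cite{KMS}; see also \cite{BM,GMN}.

\begin{lemma}\label{l:cover}
Suppose that $\PCR^B\subseteq\CR^A$. Then every $A$-computable set of finite weight is contained in a $B$-computable set of finite weight.
\end{lemma}

\begin{proof}
List all pairs computably as $(r_j,\eta_j)$, and identify each pair with its index $j$. Cut $\omega$ into consecutive blocks of lengths $r_0,r_1,\dots$. Let $C_j$ be the set of sequences that are constantly $1$ on block $j$. These sets are independent, and $\lambda(C_j)=2^{-r_j}$.

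Let $S$ be $A$-computable and of finite weight. There is an $A$-computable martingale that multiplies its capital by $1-2^{-r_j}+1_{C_j}(X)$ over each block $j\in S$, and does not bet elsewhere. Since $\prod_{j\in S}(1-2^{-r_j})>0$, it succeeds on every $X$ that lies in $C_j$ for infinitely many $j\in S$. So no such $X$ is in $\PCR^B$.

Apply Lemma \ref{l:tree}(a) to the open sets $\bigcup\{C_j:j\in S,\ j\ge k\}$. We obtain a tree $T$ such that the $B$-computable set
\[
S'=\{j:[T]\cap C_j=\emptyset\}
\]
contains all but finitely many elements of $S$. By independence,
\[
0<\lambda([T])\le\prod_{j\in S'}(1-2^{-r_j}),
\]
so $S'$ has finite weight. Add the missing elements of $S$ to it.
\end{proof}

The next lemma is a form of the connection between Solovay functions and random sums found in \cite{BDMN}. We include a direct proof.

\begin{lemma}\label{l:omega}
Let $(\delta_n)$ be a $B$-computable sequence of positive rationals whose sum $\alpha$ is Martin-L\"of random relative to $B$. Let $(k_n)$ be a $B$-computable sequence of natural numbers with $\sum_nk_n\delta_n<\infty$. Then $\liminf_nk_n<\infty$.
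\end{lemma}

\begin{proof}
Suppose that $k_n\to\infty$. Fix an integer $C\ge\sum_nk_n\delta_n$, and let $\alpha_i=\sum_{n<i}\delta_n$. For $K\ge1$, let $V_K$ be the union of the intervals
\[
\bigl(\alpha_i,\ \alpha_i+2(\alpha_j-\alpha_i)\bigr)
\]
over all $i<j$ such that $k_n\ge K$ for $i\le n<j$. These sets are uniformly $\Sigma^0_1(B)$.

Consider a maximal run of consecutive indices with $k_n\ge K$. If it starts at $i_0$ and its $\delta_n$ add up to $w$, then all the intervals it contributes lie in $(\alpha_{i_0},\alpha_{i_0}+2w)$. Hence $\lambda(V_K)\le2C/K$. The last run is infinite, so $\alpha\in V_K$. This holds for all $K$, contradicting the randomness of $\alpha$.
\end{proof}

We also need a standard fact.

\begin{lemma}\label{l:width}
Let $J\subseteq\omega$ be infinite and $B$-computable. For $n\in J$, let $F_n\subseteq2^n$ be uniformly $B$-computable sets with $A\uh n\in F_n$. If $\liminf_{n\in J}|F_n|<\infty$, then $A\le_TB$.
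\end{lemma}

\begin{proof}
Choose $k$ such that $J'=\{n\in J:|F_n|\le k\}$ is infinite. The $\Pi^0_1(B)$ class $\{Z:\forall n\in J'\ Z\uh n\in F_n\}$ contains $A$ and has at most $k$ members. So $A$ is isolated in it, and is therefore $B$-computable.
\end{proof}

\begin{theorem}\label{t:degree}
For $A,B\in2^\omega$ the following are equivalent:
\begin{enumerate}
\item $A\equiv_T B$,
\item $\CR^A=\CR^B$,
\item $\PCR^A=\PCR^B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2) and (3). Each of (2) and (3) implies both $\PCR^B\subseteq\CR^A$ and $\PCR^A\subseteq\CR^B$. So Lemma \ref{l:cover} is available in both directions. By symmetry it is enough to show that $A\le_TB$.

Enumerate the domain of the universal prefix-free machine with oracle $B$, without repetitions, and let $r_n$ be the length of the $n$-th program. Then $\sum_n2^{-r_n}=\Omega^B$, which is Martin-L\"of random relative to $B$.

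The set $S_0=\{(r_n,0^n):n\in\omega\}$ is $B$-computable and has finite weight. Cover it by an $A$-computable set $S_1$ of finite weight. Then
\[
S_2=\{(r,A\uh n):(r,0^n)\in S_1\}
\]
is $A$-computable, and $\wt(S_2)\le\wt(S_1)$. Cover $S_2$ by a $B$-computable set $S_3$ of finite weight, and let
\[
F_n=\{\eta\in2^n:(r_n,\eta)\in S_3\}.
\]
These sets are uniformly $B$-computable, $A\uh n\in F_n$ for all $n$, and
\[
\sum_n2^{-r_n}|F_n|\le\wt(S_3)<\infty.
\]
Lemma \ref{l:omega} gives $\liminf_n|F_n|<\infty$, and Lemma \ref{l:width} gives $A\le_TB$.
\end{proof}

\section{Characterizing Turing reducibility in terms of differentiability}\label{s:slice}

We now assume only one of the two inclusions. The oracle $B$ can then no longer pass questions to $A$, so we use a computable list of questions known to both.

\begin{theorem}\label{t:slice}
There is a computable Lipschitz function $f:[0,1]^2\to\R$ with the following property. Suppose that $B\notin\High$ or that $B$ is low for $\Omega$. Then for all $A\in2^\omega$ the following are equivalent:
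\begin{enumerate}
\item $A\le_T B$,
\item $A\le_{\CR}B$,
\item every $X\in\CR^B$ is computably random uniformly relative to $A$,
\item the partial derivative $D_1f(0.X,0.A)$ exists for every $X\in\CR^B$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (1) $\Rightarrow$ (2) $\Rightarrow$ (3) are immediate. The implication (1) $\Rightarrow$ (4) holds for every computable Lipschitz $f$, by Theorem \ref{t:fkns} applied to the slice $f(\cdot,0.A)$. We construct $f$ and show that each of (3) and (4) implies (1).

\medskip
\noindent\emph{General idea of the proof.}
At step $n$, each string $\eta$ of length $n$ is given its own small set $C_{n,\eta}$. On this set, the slope of every slice at a height in $I_\eta$ is moved close to $1$ or to $-1$. A tree of bounded capital that avoids these moves for $A$ yields lists of candidates for $A\uh n$. If the lists are infinitely often short, then $B$ computes $A$. If they become long, then the tree avoids so much that $B$ fails the hypothesis.

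\medskip
\noindent\emph{The list of steps.}
Let $(U_k)_{k\ge0}$ be a universal Martin-L\"of test with $\lambda(U_k)\le2^{-k}$, generated by uniformly c.e.\ prefix-free sets $W_k$. Form a computable list of triples $(\sigma_n,r_n,s_n)$ with exactly the following entries:
\begin{enumerate}
\item[(I)] an entry $(\langle\rangle,|u|+8,s)$ for each $u$ in the domain of the universal prefix-free machine and each $s\in\{-1,1\}$, where $\langle\rangle$ is the empty string;
\item[(II)] an entry $(\sigma,k+8,s)$ for each $k$, each $\sigma\in W_k$ and each $s\in\{-1,1\}$.
\end{enumerate}
We record the type of each entry. For every $X$,
\begin{equation}\label{e:sum}
\sum_{n:\ \sigma_n\prec X}2^{-r_n}\le2\cdot2^{-8}+2\sum_{k\ge0}2^{-k-8}=\frac6{256}.
\end{equation}

Choose computable positions $\ell_n\ge\max(|\sigma_n|,2n)$ with $\ell_{n+1}\ge\ell_n+2^nr_n$. Inside $[\ell_n,\ell_{n+1})$, reserve disjoint blocks of $r_n$ bits, one for each $\eta\in2^n$. Let $C_{n,\eta}$ be the set of sequences that are constantly $1$ on the block of $\eta$. The sets $C_{n,\eta}$ are independent, and $\lambda(C_{n,\eta})=2^{-r_n}$.

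\medskip
\noindent\emph{Definition of the function $f$.}
For $\eta\in2^n$ and $y\in[0,1]$, let
\[
\psi_\eta(y)=\max\{0,\,1-2^n\operatorname{dist}(y,I_\eta)\}.
\]
Put
\[
\varphi_n(X,y)=\max_{\eta\in2^n}\psi_\eta(y)1_{C_{n,\eta}}(X),\qquad
\mu_n(y)=\int\varphi_n(X,y)\,d\lambda(X).
\]
Both functions are $2^n$-Lipschitz in $y$. For each $y$, at most three of the $\psi_\eta(y)$ with $\eta\in2^n$ are nonzero, so $\mu_n(y)\le3\cdot2^{-r_n}$.

Define $g_n(X,y)$ by $g_0=0$ and
\[
g_{n+1}=g_n+1_{[\sigma_n]}\cdot(s_n-g_n)(\varphi_n-\mu_n).
\]
By induction, $g_n$ depends only on $y$ and $X\uh\ell_n$. We regard it as a step function of $x=0.X$. The difference $g_{n+1}-g_n$ has mean zero on every dyadic interval of length $2^{-\ell_n}$. Let
\[
f_n(x,y)=\int_0^x(g_{n+1}-g_n)(z,y)\,dz,\qquad f=\sum_nf_n .
\]
Each $f_n(\cdot,y)$ is piecewise linear and vanishes at all multiples of $2^{-\ell_n}$.

\begin{claim}
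$f$ is computable and Lipschitz, and its slices $f(\cdot,y)$ are $2$-Lipschitz.
\end{claim}

\begin{proof}
On $[\sigma_n]$ we have
\begin{equation}\label{e:step}
g_{n+1}=(1-\varphi_n)g_n+\varphi_ns_n-\mu_n(s_n-g_n).
\end{equation}
So $\max(1,|g_n|)$ grows by a factor of at most $1+2\mu_n$ on $[\sigma_n]$, and it does not change elsewhere. By \eqref{e:sum}, $|g_n|\le\exp(36/256)<2$. The partial sums of $f$ are the integrals of the $g_n$, so they are $2$-Lipschitz in $x$. Also $|f_n|\le4\cdot2^{-\ell_n}\le4^{1-n}$, and the $f_n$ are uniformly computable. Hence $f$ is computable.

Let $\Lambda_n$ be the largest Lipschitz constant of the functions $g_n(X,\cdot)$. The recursion gives $\Lambda_{n+1}\le2\Lambda_n+6\cdot2^n$, so $\Lambda_n\le3n2^n$. The integral defining $f_n(x,y)$ can be taken over an interval of length at most $2^{-\ell_n}$ that does not depend on $y$. Thus $f_n$ is Lipschitz in $y$ with constant $(\Lambda_n+\Lambda_{n+1})4^{-n}$. These constants are summable.
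\end{proof}

Fix $A$. Say that $X$ \emph{hits} step $n$ if $X\in[\sigma_n]\cap C_{n,A\uh n}$. Let $G$ be the set of sequences that hit infinitely many steps with $s_n=1$ and infinitely many with $s_n=-1$.

\begin{claim}\label{c:osc}
If $X\in G$, then $D_1f(0.X,0.A)$ does not exist, and $X$ is not computably random uniformly relative to $A$.
\end{claim}

\begin{proof}
Let $L(Y,\sigma)$ be the slope of $f(\cdot,0.Y)$ over $I_\sigma$. Then $L(A,X\uh\ell_n)=g_n(X,0.A)$. If $X$ hits step $n$, then $\varphi_n(X,0.A)=1$, and \eqref{e:step} gives
\[
|g_{n+1}(X,0.A)-s_n|\le3\mu_n(0.A)<1/4.
\]
So $L(A,X\uh\ell)$ is above $3/4$ for infinitely many $\ell$ and below $-3/4$ for infinitely many $\ell$. The intervals $I_{X\uh\ell}$ contain $0.X$ and shrink to it, so the partial derivative does not exist.

For the second assertion we use Doob's upcrossing strategy. The function $L$ is total computable, satisfies the martingale equation in $\sigma$, and has $|L|\le2$. Let $L'$ be a total computable rational approximation to $L$ with error at most $1/8$. Start with capital $4$. Wait until $L'<-1/2$, then copy the increments of $L$ until $L'>1/2$, and repeat. A completed cycle gains at least $3/4$, and an unfinished one loses at most $4$. This defines a uniform martingale whose slice at $A$ succeeds on $X$.
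\end{proof}

\noindent\emph{Lists of candidates.}
Assume (3) or (4), and suppose for a contradiction that $A\not\le_TB$. By Claim \ref{c:osc}, $G\cap\CR^B=\emptyset$. Now $G$ is the intersection, over all $j$ and $s$, of the open sets
\[
\{X:X\text{ hits some step }n\ge j\text{ with }s_n=s\}.
\]
By Lemma \ref{l:tree}(a), there are $j$, $s$ and a tree $T=T(N,\rho)$, with $N$ computable in $B$, such that no path of $T$ hits a step in $J=\{n\ge j:s_n=s\}$. For $n\in J$ let
\[
F_n=\{\eta\in2^n:[T]\cap[\sigma_n]\cap C_{n,\eta}=\emptyset\}.
\]
These sets are uniformly $B$-computable, and $A\uh n\in F_n$. By Lemma \ref{l:width},
\begin{equation}\label{e:long}
|F_n|\to\infty\quad\text{as }n\to\infty\text{ in }J.
\end{equation}

\begin{claim}\label{c:omega}
$B$ is not low for $\Omega$.
\end{claim}

\begin{proof}
Let $J_1$ be the set of steps in $J$ of type (I). By independence,
\[
0<\lambda([T])\le\prod_{n\in J_1}(1-2^{-r_n})^{|F_n|},
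\]
so $\sum_{n\in J_1}2^{-r_n}|F_n|<\infty$. By \eqref{e:long} and Lemma \ref{l:omega}, the real $\sum_{n\in J_1}2^{-r_n}$ is not Martin-L\"of random relative to $B$. It differs from $2^{-8}\Omega$ by a rational.
\end{proof}

\begin{claim}\label{c:high}
$B\in\High$.
\end{claim}

\begin{proof}
Choose a rational $q$ with $N(\rho)<q<1$, and let $T'=T(N/q,\rho)\subseteq T$. Choose $k$ with $2^{-k}<\lambda([T'])$. Suppose that $n\in J$ is a step of type (II) for this $k$, and that $\sigma_n\in T'$. The blocks of step $n$ lie beyond $\sigma_n$, so \eqref{e:fat} gives
\[
1-q\le\lambda([T]\mid\sigma_n)\le(1-2^{-k-8})^{|F_n|}.
\]
By \eqref{e:long} there are only finitely many such $n$. Hence $W_k\cap T'$ is finite.

Take $X\in[T']\setminus U_k$, and a prefix $\tau$ of $X$ that is longer than $\rho$ and than every string in $W_k\cap T'$. Any prefix in $W_k$ of a path of $T'$ is shorter than $\tau$. Since $X\notin U_k$, it follows that $[T']\cap[\tau]\cap U_k=\emptyset$.

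Let $Z$ be any sequence that is not Martin-L\"of random. Then $\tau Z\in U_k$, so $N(\tau\nu)\ge q$ for some $\nu\prec Z$. Thus the martingale
\[
\nu\mapsto\frac{1+N(\tau\nu)}{1+N(\tau)}
\]
starts at $1$ and reaches at least $\theta=(1+q)/(1+N(\tau))>1$ along $Z$. Play this strategy, and restart it on the remaining bits, scaled by the current capital, whenever it has gained a factor of at least $\theta$. No tail of $Z$ is Martin-L\"of random, so the resulting $B$-computable martingale succeeds on $Z$.
\end{proof}

Claims \ref{c:omega} and \ref{c:high} together contradict the hypothesis on $B$.
\end{proof}

\begin{corollary}
The equivalence $A\le_{\CR}B\iff A\le_TB$ holds in each of the following cases:
\begin{enumerate}
\item $B$ computes no Martin-L\"of random sequence,
\item $B$ is $2$-random,
\item $A$ and $B$ are both c.e.
\end{enumerate}
\end{corollary}

\begin{proof}
Every member of $\High$ computes a Martin-L\"of random sequence \cite{FSY}, which gives (1). Every $2$-random sequence is low for $\Omega$ (see \cite{Nies09}), which gives (2). For (3), either case (1) applies, or $B$ computes a Martin-L\"of random sequence. Then $B$ computes a diagonally noncomputable function, so it is Turing complete by Arslanov's criterion (see \cite{Nies09}), and $A\le_TB$.
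\end{proof}

\section{Conclusion and future directions}

Theorems \ref{t:poly} and \ref{t:degree} are exact characterizations. Theorem \ref{t:slice} gives only a sufficient condition on $B$ for $\le_{\CR}$ and $\le_T$ to agree below $B$. Some condition is needed, by Theorem \ref{t:liu}. We mention two questions.

\noindent(1) Suppose that $B\in\High$ and that $B$ is not low for $\Omega$. Must there be $A\le_{\CR}B$ with $A\not\le_TB$?

\noindent(2) Suppose that two languages have the same polynomial time random sequences relative to them. Are they polynomial time Turing equivalent? The proof of Theorem \ref{t:degree} does not show this, because the search for an isolated path in Lemma \ref{l:width} has no time bound.

\end{document}
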